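\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the sharp interface limit for invariant measures\\ of a stochastic Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the invariant measure of the one-dimensional stochastic Allen-Cahn equation at temperature $\eps$, on an interval of length $2\eps^{-\gamma}$ with opposite phases at the two ends. For $0<\gamma<\frac23$, Weber showed that it concentrates exponentially fast around the energy minimizers, and that after rescaling it converges to the law of a step function with a uniformly distributed jump. We give a short, self-contained proof of both results, valid for $0<\gamma<1$. Concentration comes from a comparison with an explicit one-dimensional diffusion. The law of the jump comes from a single first moment identity. No spectral estimate, discretization or large deviation principle is used.
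\end{abstract}

\section{Introduction}

A bistable reaction-diffusion equation driven by weak noise is one of the basic models for the coexistence of two phases. If different phases are imposed at the two ends of a long interval, an interface has to form, and one wants to know its shape and its position in equilibrium. Weber \cite{We09} determined both. The purpose of this paper is to derive his three theorems from the elementary rules of stochastic calculus.

\vskip3ex
\emph{1. Setup and first main result}
\vskip1ex

As in \cite{We09}, let $F\in C^3(\RR)$ be a potential such that
\begin{equation}\label{assumptions}
\begin{cases}
(a)\quad F\ge 0, \text{ and $F$ vanishes exactly at } \pm1,\\
(b)\quad F' \text{ vanishes exactly at $0$ and $\pm1$, and } F''(0)<0<F''(\pm1),\\
(c)\quad F \text{ is even.}
\end{cases}
\end{equation}
No growth condition is imposed. Fix $\gamma>0$ and put $L=\eps^{-\gamma}$. Let $\nu^\eps$ be the law of $s\mapsto s/L+\sqrt\eps\,\beta(s)$, where $\beta$ is a standard Brownian bridge on $[-L,L]$ with $\beta(\pm L)=0$. We study the probability measure
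\begin{equation}\label{Gibbs}
\mu^\eps(\dd u)=\frac1{Z^\eps}\exp\Bigl(-\frac1\eps\int_{-L}^{L}F(u(s))\,\dd s\Bigr)\,\nu^\eps(\dd u).
\end{equation}
It is the invariant measure of the equation $\partial_tu=\partial_s^2u-F'(u)+\sqrt{2\eps}\,\dot W$ with space-time white noise $\dot W$ and boundary values $u(\pm L)=\pm1$ (see \cite{RV05}), but only the formula (\ref{Gibbs}) will be used.

Let $\tilde\mu^\eps$ be the law under $\mu^\eps$ of the rescaled function $\tilde u(x)=u(Lx)$, $x\in[-1,1]$. Equivalently, $\tilde\mu^\eps$ has a density proportional to $\exp(-\eps^{-1-\gamma}\int_{-1}^1F(\tilde u))$ with respect to the Brownian bridge from $-1$ to $1$ with variance parameter $\eps^{1-\gamma}$.

\begin{thm}\label{THM1}
Let $0<\gamma<1$. As $\eps\downarrow0$, the measures $\tilde\mu^\eps$ converge weakly on $L^2[-1,1]$ to the law of the step function $x\mapsto\sgn(x-\xi)$, where $\xi$ is uniformly distributed on $[-1,1]$.
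\end{thm}

\vskip2ex
\emph{2. A first order heuristic and second main result}
\vskip1ex

Formally, $\mu^\eps$ has the density $\exp(-\frac1\eps\int[\frac12u'^2+F(u)])$. For a profile with values in $[-1,1]$ that runs from $-1$ to $1$, completing the square gives
\begin{equation}\label{square}
\int\Bigl[\frac12u'^2+F(u)\Bigr]\dd s=C_*+\frac12\int\bigl(u'-\sqrt{2F(u)}\,\bigr)^2\dd s,
\qquad C_*=\int_{-1}^1\sqrt{2F(x)}\,\dd x.
\end{equation}
The minimizers of this energy on the line form the curve $M=\{m_\xi:\xi\in\RR\}$, where $m_\xi=m(\cdot-\xi)$ and $m$ solves $m'=\sqrt{2F(m)}$, $m(0)=0$. To measure distances to $M$, we extend every $u$ with $u(\pm L)=\pm1$ to $\RR$ by these two constant values.

\begin{thm}\label{THM2}
Let $0<\gamma<1$. There are $c_0,\delta_0>0$ such that, for all $0<\delta\le\delta_0$,
\[
\limsup_{\eps\downarrow0}\,\eps\log\mu^\eps\bigl(\dist_{L^2(\RR)}(u,M)\ge\delta\bigr)\le-c_0\delta^2 .
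\]
\end{thm}

\begin{thm}\label{THM3}
The same statement holds with $\dist_{L^\infty(\RR)}$ in place of $\dist_{L^2(\RR)}$.
\end{thm}

Formula (\ref{square}) suggests that $u$ behaves like a solution of the first order equation
\[
\dd u=\sqrt{2F(u)}\,\dd s+\sqrt\eps\,\dd B.
\]
Girsanov's theorem turns this into an inequality, at the price of a factor $e^{CL}$. This factor is negligible on the scale $e^{1/\eps}$ when $\gamma<1$. After its first zero $\tau$ the diffusion follows $m_\tau$, because the drift is contracting near $1$. The part of the path before $\tau$ is handled by symmetry.

For Theorem \ref{THM1} we stop the path at its first visit to $-1$ after a given point $aL$. What remains is symmetric under a point reflection. Thus an interface that lies to the right of $aL$ is, on average, halfway between $aL$ and $L$. Together with the symmetry of the whole interval, this singles out the uniform law.

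\vskip3ex
\emph{3. Related works}
\vskip1ex

For $0<\gamma<\frac23$, Theorems \ref{THM1}--\ref{THM3} are Theorems 1.1--1.3 of \cite{We09}. The proof there relies on the spectral gap of the linearized operator, tubular coordinates around $M$, a discretization, the coarea formula and Gaussian concentration. Related concentration results were obtained by Erbar \cite{Er10} in higher dimensions, and by Seong, Shen and Sosoe \cite{SSS25} for the sine-Gordon model.

Bertini, Brassesco and Butt\`a \cite{BBB08} treat the quartic potential for $L=\frac14\log\frac1\eps$, where the interface stays localized. The idea of comparing $\mu^\eps$ with an auxiliary diffusion up to a factor $e^{O(L)}$ appears in their work, and so does the use of the leftmost zero. Their drift depends on time and is defined through a Hamilton-Jacobi equation. Ours is explicit and autonomous. It comes from the classical identity (\ref{square}) of Bogomolny \cite{Bo76} and Modica and Mortola \cite{MM77}, whose path integral version is known in physics as the Nicolai map \cite{Ni80}.

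Otto, Weber and Westdickenberg \cite{OWW14} count the transition layers and prove their uniform distribution, for potentials of superlinear growth and on intervals of up to exponential length. Our method does not reach such lengths; see also \cite{BBD24} for that regime with free boundary conditions. We take from \cite{OWW14} the idea of a point reflection between visits to $-1$ and $1$. They produce these visits by iterated rescaling and large deviation bounds. Here this step is replaced by the occupation estimate of Lemma \ref{hit}, and the reflection enters only through one expectation. That a law is determined by its mean residual life, as used in our last step, is classical \cite{HW81}.

\vskip3ex
\emph{4. Structure of the paper}
\vskip1ex

Section \ref{SEC2} introduces the drift and records two properties of $m$. Section \ref{SEC3} compares $\mu^\eps$ with the diffusion. Theorems \ref{THM2} and \ref{THM3} are proved in Section \ref{SEC4}, and Theorem \ref{THM1} in Section \ref{SEC5}. We use only textbook facts on Brownian motion, bridges and diffusions, for which we refer to \cite{RY99}.

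From now on $0<\gamma<1$, and $\eps$ is sufficiently small. The letters $c,C$ denote positive constants that depend only on $F$ and may change from line to line. All we need about $L$ is that $L/\log\frac1\eps\to\infty$ and $\eps L\to0$. For an interval $I$ we write
\[
\|v\|_I=\|v\|_{L^2(I)}+\|v\|_{L^\infty(I)} .
\]

\section{The drift and the minimizers}\label{SEC2}

In this section we choose the square root of $2F$ that makes the point $1$ attracting from both sides. Fix a smooth, even, compactly supported function $\chi\colon\RR\to[0,1]$ with $\chi=1$ on $[-2,2]$, and set
\[
b(x)=\chi(x)\,\sgn(1-x^2)\sqrt{2F(x)},\qquad G(x)=\int_{-1}^xb(y)\,\dd y .
\]
Then $b$ is even, $\frac12b^2\le F$ and $G(1)=C_*$.

\begin{lemma}\label{drift}
The function $b$ is $C^1$ with compact support, and $b'<0$ on $(0,2]$.
\end{lemma}

\begin{proof}
Away from $\pm1$ the regularity is clear. On $(0,1)\cup(1,2]$ we have $b'=F'/b$. This is negative, since (\ref{assumptions}) gives $F'<0$ on $(0,1)$ and $F'>0$ on $(1,\infty)$. As $x\to1$ we have $b(x)\sim\sqrt{F''(1)}\,(1-x)$ and $F'(x)\sim F''(1)(x-1)$. Hence $b'(x)\to-\sqrt{F''(1)}<0$. The point $-1$ is covered by evenness.
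\end{proof}

The profile $m$ solves $m'=b(m)$, $m(0)=0$. It is odd and increasing with limits $\pm1$, and
\[
\int_\RR\Bigl[\frac12m'^2+F(m)\Bigr]\dd s=\int_\RR m'^2\,\dd s=C_* .
\]

\begin{lemma}\label{profile}
\begin{enumerate}
\item[(i)] For $s\ge0$ one has $\|1-m\|_{[s,\infty)}\le C(1-m(s))\le Ce^{-cs}$.
\item[(ii)] If $|m_\xi(\zeta)|\le\frac12$, then $\|m_\xi-m_\zeta\|_\RR\le C|m_\xi(\zeta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{drift}, $b(x)\ge c(1-x)$ on $[0,1]$. So $1-m(s+t)\le e^{-ct}(1-m(s))$ for $s,t\ge0$, which gives (i). For (ii), note that $\|m_\xi-m_\zeta\|_\RR\le\|m'\|_\RR\,|\xi-\zeta|$, and that $m'\ge b(\frac12)>0$ wherever $|m|\le\frac12$.
\end{proof}

\section{Gaussian estimates}\label{SEC3}

In this section we bound $Z^\eps$ from below and then dominate $\mu^\eps$ by the law of a diffusion. Integrals without limits are taken over $[-L,L]$.

\begin{lemma}\label{Z}
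One has $\displaystyle Z^\eps\ge\exp\Bigl(\frac1{\eps L}-\frac{C_*}\eps-CL\Bigr)$.
\end{lemma}

\begin{proof}
Let $h=m/m(L)$ on $[-L,L]$. Then $h(\pm L)=\pm1$. Since $|m|\le|h|\le1$, we have $F(h)\le F(m)$. By Lemma \ref{profile}(i),
\begin{equation}\label{energyh}
\int\Bigl[\frac12h'^2+F(h)\Bigr]\le\frac{C_*}{m(L)^2}\le C_*+\eps .
\end{equation}
The function $g(s)=h(s)-s/L$ vanishes at $\pm L$, and $\int g'^2=\int h'^2-2/L$. The Cameron-Martin formula for the shift by $g$ therefore reads
\[
Z^\eps=\EE\exp\Bigl(\frac1{\eps L}-\frac1\eps\int\Bigl[\frac12h'^2+F(h+\sqrt\eps\,\beta)\Bigr]-\frac1{\sqrt\eps}\int g'\,\dd\beta\Bigr).
\]
Restrict the expectation to the event $S=\{\sup|\beta|\le1\}$, on which
\[
F(h+\sqrt\eps\,\beta)\le F(h)+\sqrt\eps\,F'(h)\beta+C\eps .
\]
Now apply Jensen's inequality under $\PP(\,\cdot\mid S)$. This law is invariant under $\beta\mapsto-\beta$, so the two terms that are linear in $\beta$ have mean zero. With (\ref{energyh}) we obtain
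\[
Z^\eps\ge\PP(S)\exp\Bigl(\frac1{\eps L}-\frac{C_*}\eps-CL\Bigr).
\]
Finally, the cosine series of the Dirichlet heat kernel of $(-1,1)$ gives
\[
\PP(S)=\sqrt{4\pi L}\sum_{k=1,3,5,\dots}e^{-k^2\pi^2L/4}\ge e^{-\pi^2L/4}.\qedhere
\]
\end{proof}

Let $Q$ be the law on $C[-L,L]$ of the solution of
\begin{equation}\label{SDE}
\dd w=b(w)\,\dd s+\sqrt\eps\,\dd B,\qquad w(-L)=-1,
\end{equation}
where $B$ is a standard Brownian motion. Under $Q$ the right endpoint is free. We release it for $\mu^\eps$ as well, by a small tilt: put
\[
u^z(s)=u(s)+z\,\frac{s+L}{2L}.
\]

\begin{prop}\label{compare}
Let $A,A'\subset C[-L,L]$ be Borel sets such that $u^z\in A'$ for all $u\in A$ and $z\in[0,\eps]$. Then $\mu^\eps(A)\le e^{CL}\,Q(A')$.
\end{prop}

\begin{proof}
Let $P$ be the law of (\ref{SDE}) without the drift. By Girsanov's theorem, $Q$ has the density $\exp(\frac1\eps\int b(w)\,\dd w-\frac1{2\eps}\int b(w)^2)$ with respect to $P$. By It\^o's formula for $G(w)$, this density equals
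\[
D(w)=\exp\Bigl(\frac{G(w(L))}\eps-\frac12\int b'(w)-\frac1{2\eps}\int b(w)^2\Bigr).
\]
The functions $G$ and $b^2$ are Lipschitz, $b'$ is bounded and $\frac12b^2\le F$. Hence, if $u(L)=1$ and $0\le z\le\eps$,
\[
D(u^z)\ge\exp\Bigl(\frac{C_*}\eps-CL-\frac1\eps\int F(u)\Bigr).
\]
The measure $P$ is the law of $u^z$ when $u\sim\nu^\eps$ and $z$ is an independent Gaussian variable with mean $-2$ and variance $2\eps L$. On $[0,\eps]$ the density of $z$ satisfies
\[
q(z)=(4\pi\eps L)^{-1/2}\exp\Bigl(-\frac{(2+z)^2}{4\eps L}\Bigr)\ge\exp\Bigl(-\frac1{\eps L}-CL\Bigr).
\]
Therefore
\[
Q(A')\ge\int_0^\eps q(z)\int_AD(u^z)\,\nu^\eps(\dd u)\,\dd z
\ge\eps\,\exp\Bigl(\frac{C_*}\eps-\frac1{\eps L}-CL\Bigr)\,Z^\eps\,\mu^\eps(A).
\]
The claim follows from Lemma \ref{Z} and $\eps\ge e^{-L}$.
\end{proof}

\section{Concentration around the curve of minimizers}\label{SEC4}

In this section we first show that the diffusion started at $0$ follows $m$. We then transfer this to $\mu^\eps$, once in each direction.

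\begin{lemma}\label{stable}
Let $\dd X=b(X)\,\dd t+\sqrt\eps\,\dd B$ with $X_0=0$. For all $T>0$ and $0<r\le\frac14$,
\[
\PP\bigl(\|X-m\|_{[0,T]}\ge r\bigr)\le\exp\Bigl(CT-\frac{cr^2}\eps\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v=X-m$, and let $\theta$ be the first time $t$ at which $\|v\|_{[0,t]}=r$. Define
\[
t_0=m^{-1}(\tfrac12),\qquad\kappa=\min_{[1/4,\,5/4]}(-b')>0,\qquad\Lambda=\kappa+\sup|b'| .
\]
For $t_0\le t\le\theta$, both $m(t)$ and $X_t$ lie in $[\frac14,\frac54]$. So for all $t\le\theta$,
\[
v\,\bigl(b(X)-b(m)\bigr)\le\bigl(\Lambda\mathbf 1_{\{t<t_0\}}-\kappa\bigr)v^2 .
\]
We absorb the first term with the weight $\omega(t)=e^{-2\Lambda(t\wedge t_0)}$, which satisfies $c\le\omega\le1$. For $t\le\theta$, It\^o's formula gives
\[
\omega(t)v(t)^2\le-2\kappa\int_0^t\omega v^2+\eps t+N_t,\qquad N_t=2\sqrt\eps\int_0^t\omega v\,\dd B .
\]
Put $\lambda=\kappa/(2\eps)$. Since $\frac\lambda2\langle N\rangle_t\le\kappa\int_0^t\omega v^2$, it follows that
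\[
\omega(t)v(t)^2+\kappa\int_0^t\omega v^2\le\eps t+N_t-\frac\lambda2\langle N\rangle_t,\qquad t\le\theta .
\]
If $\theta\le T$, then $\sup_{[0,\theta]}|v|\ge r/2$ or $\int_0^\theta v^2\ge r^2/4$. In both cases the left-hand side is at least $cr^2$ for some $t\le\theta$. The positive supermartingale $\exp(\lambda N-\frac{\lambda^2}2\langle N\rangle)$, which starts at $1$, then reaches the level $\exp(\lambda(cr^2-\eps T))$. By the maximal inequality, this has probability at most $\exp(\frac{\kappa T}2-\frac{c\kappa r^2}{2\eps})$.
\end{proof}

Write $\tau=\tau(u)$ for the first zero of a path $u$ on $[-L,L]$, with $\tau=\infty$ if there is none.

\begin{prop}\label{main}
There is $\delta_0>0$ such that, for all small $\eps$ and all $0<\delta\le\delta_0$,
\[
\mu^\eps\bigl(\|u-m_\tau\|_\RR\ge\delta\bigr)\le\exp\Bigl(CL-\frac{c\delta^2}\eps\Bigr).
\]
\end{prop}

\begin{proof}
Let $3\eps\sqrt L\le r\le\frac14$, and consider the sets
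\begin{align*}
A&=\bigl\{u:\ u(\pm L)=\pm1,\ \|u-m_\xi\|_{[\tau(u),L]}\ge2r\text{ for all }\xi\in\RR\bigr\},\\
A'&=\bigl\{w:\ \tau(w)\le L,\ \|w-m_{\tau(w)}\|_{[\tau(w),L]}\ge r\bigr\}.
\end{align*}
Let $u\in A$ and $0\le z\le\eps$. Since $u^z\ge u$ and $u^z(-L)=-1$, we have $\tau(u^z)\le\tau(u)$. Moreover $\|u^z-u\|_{[-L,L]}\le\eps(1+\sqrt{2L})\le r$. Hence $u^z\in A'$. By Proposition \ref{compare}, the strong Markov property of (\ref{SDE}) at $\tau$, and Lemma \ref{stable} with $T=2L$,
\begin{equation}\label{onesided}
\mu^\eps(A)\le e^{CL}Q(A')\le\exp\Bigl(CL-\frac{cr^2}\eps\Bigr).
\end{equation}

The point reflection $Ru(s)=-u(-s)$ preserves $\nu^\eps$ and $\int F(u)$, and therefore $\mu^\eps$. It maps $M$ onto itself, and $-\tau(Ru)$ is the last zero of $u$, which is at least $\tau(u)$. Suppose that $u(\pm L)=\pm1$ and that neither $u$ nor $Ru$ belongs to $A$. Then there are $\xi,\zeta\in\RR$ with
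\[
\|u-m_\xi\|_{[\tau,L]}<2r,\qquad\|u-m_\zeta\|_{[-L,\tau]}<2r .
\]
Evaluating at $\tau$ shows that $|m_\xi(\tau)|$ and $|m_\zeta(\tau)|$ are smaller than $2r\le\frac12$. By Lemma \ref{profile}(ii), we may replace $m_\xi$ and $m_\zeta$ by $m_\tau$ and obtain $\|u-m_\tau\|_{[-L,L]}\le Cr$. In particular $1-m_\tau(L)\le Cr$, so Lemma \ref{profile}(i) gives $\|u-m_\tau\|_{[L,\infty)}\le Cr$. The same holds on $(-\infty,-L]$.

Thus, for a constant $C_1$, we have $\|u-m_\tau\|_\RR<C_1r$ outside a set of measure at most $2\mu^\eps(A)$. Take $\delta_0=C_1/4$ and $r=\delta/C_1$. If $r\ge3\eps\sqrt L$, the claim follows from (\ref{onesided}). Otherwise $\delta^2/\eps\le9C_1^2L$, and the claim is trivial once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM2} and \ref{THM3}]
Both distances are at most $\|u-m_\tau\|_\RR$, and $\eps L\to0$. So both theorems follow from Proposition \ref{main}.
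\end{proof}

\section{Conclusion}\label{SEC5}

It remains to prove Theorem \ref{THM1}, that is, to find the limit law of $\tau/L$. By Proposition \ref{main} there is a constant $K_0$ such that
\begin{equation}\label{Omega}
\Omega_\eps=\bigl\{\|u-m_\tau\|_\RR\le K_0\sqrt{\eps L}\bigr\}\qquad\text{satisfies}\qquad\mu^\eps(\Omega_\eps)\ge1-e^{-L}.
\end{equation}
For fixed $a\in[-1,1)$, let $\sigma$ be the first time $s\ge aL$ with $u(s)=-1$, and put $\sigma=L$ if there is no such time. We prove an exact identity for the path after $\sigma$. Then we show that $\sigma$ is close to $aL$ if the interface lies further to the right.

\begin{lemma}\label{balance}
One has $\displaystyle\EE_{\mu^\eps}\int_\sigma^L\sgn u(s)\,\dd s=0$.
\end{lemma}

\begin{proof}
Under $\nu^\eps$, condition on the path up to the stopping time $\sigma$, on the event $\{\sigma<L\}$. By the strong Markov property, $u|_{[\sigma,L]}$ is then a Brownian bridge from $-1$ to $1$. Its law is invariant under $u\mapsto-u(\sigma+L-\cdot)$. This map preserves $\int_\sigma^LF(u)$ and changes the sign of $\int_\sigma^L\sgn u$. So $\exp(-\frac1\eps\int_\sigma^LF(u))\int_\sigma^L\sgn u$ has conditional mean zero. Multiply by $\exp(-\frac1\eps\int_{-L}^\sigma F(u))$ and take expectations.
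\end{proof}

\begin{lemma}\label{hit}
For every $\eta>0$ one has $\mu^\eps\bigl(\tau\ge(a+2\eta)L,\ \sigma>(a+\eta)L\bigr)\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
We may assume $a+2\eta<1$, since $\tau<L$. Put $J=[aL,(a+\eta)L]$ and $K=4K_0/\sqrt\eta$. For $s\in J$ let
\[
E_s=\bigl\{|u(s)+1|\le K\sqrt\eps\ \text{ and }\ |u(s+1)+1|\le K\sqrt\eps\bigr\}.
\]
Condition $\mu^\eps$ on the path outside $(s,s+1)$, and suppose that $E_s$ holds. On $[s,s+1]$ write $u=-1+\sqrt\eps\,(\ell+\beta)$, where $\ell$ is affine with $|\ell|\le K$ and $\beta$ vanishes at both ends. The conditional law of $\beta$ is that of a standard Brownian bridge, weighted by $\exp(-\frac1\eps\int_s^{s+1}F(u))$ and divided by a constant that is at most $1$. The event
\[
\{-2K<\min\beta<-K,\ \ K<\max\beta<2K\}
\]
has positive probability for the standard bridge. On this event $u$ visits $-1$ in $(s,s+1)$. Also $|u+1|\le3K\sqrt\eps$ on this interval, so that $F(u)\le CK^2\eps$ and the weight is at least $e^{-CK^2}$. Hence the conditional probability of a visit is at least some $p>0$ that depends only on $K$ and $F$.

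The event $\{\sigma>s\}\cap E_s$ is determined by the path outside $(s,s+1)$. Consequently
\[
p\,\mu^\eps\bigl(\{\sigma>s\}\cap E_s\bigr)\le\mu^\eps(s<\sigma<s+1).
\]
The integral of the right-hand side over $s$ is at most $1$, and so
\begin{equation}\label{occupation}
\int_J\mu^\eps\bigl(\{\sigma>s\}\cap E_s\bigr)\,\dd s\le\frac1p .
\end{equation}

Now let $H$ be the intersection of $\Omega_\eps$ with the event in the statement. For $u\in H$, the set $J\cup(J+1)$ lies to the left of $\tau-\eta L/2$. By Lemma \ref{profile}(i) and the oddness of $m$,
\[
\|u+1\|_{L^2(J\cup(J+1))}\le K_0\sqrt{\eps L}+Ce^{-c\eta L/2}\le2K_0\sqrt{\eps L}.
\]
By Chebyshev's inequality, the set of $s\in J$ for which $u\notin E_s$ has measure at most $8K_0^2L/K^2=\eta L/2$. Furthermore $\sigma>s$ for all $s\in J$. By Fubini's theorem, the left-hand side of (\ref{occupation}) is therefore at least $\frac12\eta L\,\mu^\eps(H)$. So $\mu^\eps(H)\to0$, and (\ref{Omega}) finishes the proof.
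\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
On $\Omega_\eps$ we have
\[
\|\tilde u-\sgn(\cdot-\tau/L)\|_{L^2[-1,1]}\le L^{-1/2}\bigl(K_0\sqrt{\eps L}+\|m-\sgn\|_{L^2(\RR)}\bigr)\longrightarrow0 .
\]
The map $\xi\mapsto\sgn(\cdot-\xi)$ is continuous from $[-1,1]$ to $L^2[-1,1]$. It therefore suffices to show that the law of $\tau/L$ converges to the uniform law. By compactness of $[-1,1]$, we only have to identify an arbitrary subsequential limit $\rho$.

Put $I=\frac1L\int_\sigma^L\sgn u$. Then $|I|\le2$, and $I$ has mean zero by Lemma \ref{balance}. On $\Omega_\eps$, for small $\eps$,
\begin{equation}\label{signs}
\sgn u(s)=\sgn(s-\tau)\ \text{ whenever }|s-\tau|\ge1,\qquad\text{and}\qquad u>-1\ \text{ on }[\tau,L].
\end{equation}
First take $a=-1$. Then $\sigma=-L$, and $|I+2\tau/L|\le4/L$ on $\Omega_\eps$. Hence
\begin{equation}\label{mean}
\int x\,\rho(\dd x)=0 .
\end{equation}

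Next let $a\in(-1,1)$ with $\rho(\{a\})=0$, and put $\varphi_a(x)=(1+a-2x)\mathbf 1_{\{x>a\}}$. Note that $|\varphi_a|\le2$ on $[-1,1]$. For $\eta>0$ and $u\in\Omega_\eps$, (\ref{signs}) gives the following.
\begin{itemize}
\item If $\tau\le aL$, then $\sigma=L$, and $I=0=\varphi_a(\tau/L)$.
\item If $\tau\ge(a+2\eta)L$ and $\sigma\le(a+\eta)L$, then $|LI-(L+\sigma-2\tau)|\le4$, so that $|I-\varphi_a(\tau/L)|\le\eta+4/L$.
\end{itemize}
By (\ref{Omega}) and Lemma \ref{hit}, the probability of all remaining paths has upper limit at most $\rho([a,a+2\eta])$ along the subsequence. Since $\varphi_a$ is continuous $\rho$-almost everywhere, we get
\[
\Bigl|\int\varphi_a\,\dd\rho\Bigr|\le\eta+4\rho([a,a+2\eta]).
\]
Letting $\eta\downarrow0$ yields $\int\varphi_a\,\dd\rho=0$, that is,
\begin{equation}\label{residual}
2\int(x-a)_+\,\rho(\dd x)=(1-a)\,\rho((a,1]).
\end{equation}

The function $\psi(a)=\int(x-a)_+\,\rho(\dd x)$ is Lipschitz, with $\psi'(a)=-\rho((a,1])$ almost everywhere. So (\ref{residual}) says that $(1-a)\psi'+2\psi=0$ almost everywhere, and $\psi(a)/(1-a)^2$ is constant on $[-1,1)$. By (\ref{mean}) we have $\psi(-1)=1$, so the constant is $\frac14$. Hence $\rho((a,1])=\frac{1-a}2$ for almost every $a\in(-1,1)$, and $\rho$ is the uniform law on $[-1,1]$.
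\end{proof}

\end{document}
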